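\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NK}{\mathcal{N}_{\mathcal{K}}}

\begin{document}

\title[Supercritical ground states in the annulus]{Supercritical ground states in the annulus:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Boscaggin, Colasuonno, Noris and Weth on the Dirichlet problem for
$$
-\Delta u+u=a(x)u^{p-1}
$$
in an annulus of $\R^N$, $N\ge3$: for every $p>2$, the Nehari level in a cone of axially symmetric, angularly monotone functions is positive and attained, and all minimizers are solutions. The cone is invariant under the linear problem by comparison with a rotated copy of the solution. One step of inverse iteration then gives both the minimizer and the equation. The proof involves only $C^1$ functions and uses no critical point theory, weak convergence or variational inequality.
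\end{abstract}

\maketitle

\section{Introduction}

This note deals with the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
-\Delta u+u&=a(x)u^{p-1}&&\quad\text{in }A,\\
u&>0&&\quad\text{in }A,\\
u&=0&&\quad\text{on }\partial A,
\end{aligned}
\right.
\end{equation}
where $A:=\{x\in\R^N:R_0<|x|<R_1\}$, $0<R_0<R_1<\infty$, $N\ge3$ and $p>2$. When $p>2N/(N-2)$, the associated energy is not defined on $H^1_0(A)$. Serra and Tilli \cite{ST} and Bonheure, Noris and Weth \cite{BNW} overcame this difficulty for Neumann problems in a ball by working with monotone functions. Boscaggin, Colasuonno, Noris and Weth \cite{BCNW} found a cone of monotone functions that plays the same role for \eqref{P}. Our purpose is to give a simpler proof of their theorem.

We recall their setting. Let $r=|x|$ and $\theta=\arcsin(x_N/r)$. Denote by $\widehat\K$ the set of nonnegative functions $u\in C^1(\overline A)$ of the form $u=\mathfrak u(r,\theta)$, with $\mathfrak u$ even in $\theta$ and $\mathfrak u_\theta\le0$ for $0<\theta<\pi/2$, and let
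\[
\K:=\{u\in\widehat\K: u=0\text{ on }\partial A\}.
\]
The weight is required to satisfy
\begin{equation}\label{eq:a}
a\in\widehat\K,\qquad a>0\quad\text{in }\overline A.
\end{equation}
We write
\[
\langle u,v\rangle:=\int_A(\nabla u\cdot\nabla v+uv)\,dx,\quad
\|u\|:=\langle u,u\rangle^{1/2},\quad
|u|_p:=\Bigl(\int_A a|u|^p\,dx\Bigr)^{1/p}.
\]
The energy $I(u):=\frac12\|u\|^2-\frac1p|u|_p^p$ satisfies $I'(u)u=\|u\|^2-|u|_p^p$, so the Nehari set and the Nehari level in $\K$ are
\[
\NK:=\{u\in\K\setminus\{0\}:\|u\|^2=|u|_p^p\},\qquad c_I:=\inf_{\NK}I.
\]

\begin{theorem}[{\cite[Theorem 1.1]{BCNW}}]\label{thm:main}
Assume $N\ge3$, $p>2$ and \eqref{eq:a}. Then $c_I$ is positive and attained, and each $u\in\NK$ with $I(u)=c_I$ is a classical solution of \eqref{P}.
\end{theorem}

As in \cite{BCNW}, these minimizers are called \emph{$\K$-ground state solutions}.

Let us review the available methods. The proof in \cite{BCNW} constructs a descent flow in $\K$, verifies a Palais--Smale condition and studies the boundary of a domain of attraction. Cowan and Moameni \cite{CM1,CM2} use instead Szulkin's nonsmooth mountain pass theorem \cite{Sz} and a variational principle on convex sets \cite{Mo}; see also \cite{BCNW2}. The most direct method we know is the one used recently for H\'enon equations by Gladiali and Grossi \cite{GG} and by Le \cite{Le}, which can be adapted to \eqref{P}. There the Sobolev quotient is minimized in an $H^1$ version of the cone. One proves that this cone is weakly closed and compactly embedded in $L^p$, and that the linear problem preserves it for nonsmooth data. One then derives a variational inequality for the minimizer, deduces the weak equation from it, and finally proves regularity.

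Our proof never leaves $\K$, and it rests on two observations about the operator $T(u):=(-\Delta+\mathrm{Id})^{-1}(au^{p-1})$.

The first is that $T(\K)\subset\K$ follows from the classical maximum principle, applied to $v-v\circ\sigma$ with $v=T(u)$ and an \emph{arbitrary} $\sigma\in O(N)$. The equation is not differentiated, so we need neither the singular equation for the angular derivative in \cite{BCNW} nor the weak equation for the rotational derivative in \cite{Le}. The closest earlier argument is that of \cite{GG}, which uses an explicit family of reflections and the geometry of the associated quadrants. Here the comparison set is simply $\{|x_N|>|(\sigma x)_N|\}$, and its shape plays no role.

The second is that $T$ does not increase the quotient $\|u\|/|u|_p$, and lowers it unless $T(u)$ is a multiple of $u$. This is the familiar monotonicity of the nonlinear power method, or inverse iteration; see \cite{Boyd,HL,Er}. We use it twice. It shows that every minimizer solves the equation; testing minimality against $T(u)$ is also the idea behind \cite{Mo,CM1,GG,Le}. It also shows that $T$ turns a minimizing sequence into another one, which is relatively compact in $C^1(\overline A)$. Thus the linear estimate that is needed anyway for regularity already produces the minimizer. The $H^1$ cone, its compact embedding, the nonsmooth data and the variational inequality all disappear.

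The only other ingredient is an $L^q$ bound in $\K$. We prove it by reduction to two dimensions, an argument due to Cowan and Moameni \cite{CM1} and also used in \cite{BCNW2,Le}.

For completeness, we also derive the symmetry breaking result of \cite{BCNW}.

\begin{theorem}[{\cite[Theorem 1.2]{BCNW}}]\label{thm:const}
Assume $N\ge3$, $a\equiv1$ and
\begin{equation}\label{eq:p}
p\ge2+\frac{2N}{\bigl(\frac{N-2}{2}\bigr)^2+R_0^2}.
\end{equation}
Then no $\K$-ground state solution is radial.
\end{theorem}

Section \ref{sec2} contains the invariance of the cone and the $L^q$ bound. Theorem \ref{thm:main} is proved in Section \ref{sec3}, and Theorem \ref{thm:const} in Section \ref{sec4}.

\section{Preliminary results}\label{sec2}

The proof of Theorem \ref{thm:main} quotes only the following textbook facts.
\begin{itemize}
\item[(E)] For $h\in C^1(\overline A)$, the problem
\begin{equation}\label{Ph}
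-\Delta v+v=h\quad\text{in }A,\qquad v=0\quad\text{on }\partial A
\end{equation}
has a unique solution $v\in C^2(\overline A)$, and $\|v\|_{W^{2,q}(A)}\le C_q\|h\|_{L^q(A)}$ for $1<q<\infty$ \cite[Theorem 6.14 and Lemma 9.17]{GT}.
\item[(M)] Let $\Omega$ be a bounded open set and $w\in C^2(\Omega)\cap C(\overline\Omega)$. If $-\Delta w+w\le0$ in $\Omega$ and $w=0$ on $\partial\Omega$, then $w\le0$, since $-\Delta w+w>0$ at a positive interior maximum. If moreover $\Omega$ is connected and $w\not\equiv0$, then $w<0$ in $\Omega$ \cite[Theorem 3.5]{GT}.
\item[(S)] For a rectangle $Q\subset\R^2$ and $1\le q<\infty$, the space $H^1(Q)$ embeds continuously in $L^q(Q)$. For $q>N$, the space $W^{2,q}(A)$ embeds compactly in $C^1(\overline A)$ \cite[Theorems 4.12 and 6.3]{AF}.
\end{itemize}

\subsection{Invariance of the cone}

A nonnegative function $u\in C^1(\overline A)$ belongs to $\widehat\K$ if and only if, for $x,y\in\overline A$,
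\begin{equation}\label{eq:order}
u(x)\le u(y)\qquad\text{whenever }|x|=|y|\text{ and }|x_N|\ge|y_N|.
\end{equation}
Indeed, the case $|x_N|=|y_N|$ says that $u$ depends only on $r$ and $|\theta|$, and the case $|x_N|>|y_N|$ says that it is nonincreasing in $|\theta|$. It is clear from \eqref{eq:order} that $\K$ is closed in $C^1(\overline A)$ and that, by \eqref{eq:a} and $p>2$, we have $au^{p-1}\in\K$ for all $u\in\K$.

\begin{lemma}\label{le:inv}
If $h\in\K$, then the solution $v$ of \eqref{Ph} lies in $\K$.
\end{lemma}

\begin{proof}
By (M), $v\ge0$. For $\sigma\in O(N)$, the function $v\circ\sigma$ solves \eqref{Ph} with datum $h\circ\sigma$. By uniqueness, $v\circ\sigma=v$ for $\sigma\in O(N-1)\times O(1)$, so $v(x)$ depends only on $|x|$ and $|x_N|$.

It remains to check \eqref{eq:order} for $x,y\in A$ with $|x|=|y|$ and $|x_N|>|y_N|$. Choose any $\sigma\in O(N)$ with $\sigma x=y$, and put
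\[
w:=v-v\circ\sigma,\qquad \Omega:=\{z\in A:|z_N|>|(\sigma z)_N|\}.
\]
Since $h$ satisfies \eqref{eq:order}, we have $-\Delta w+w=h-h\circ\sigma\le0$ in $\Omega$. If $z\in\partial\Omega$, then $z\in\partial A$ or $|z_N|=|(\sigma z)_N|$, and in both cases $w(z)=0$. Hence $w\le0$ in $\Omega$ by (M). As $x\in\Omega$, this gives $v(x)\le v(y)$.
\end{proof}

\subsection{An a priori estimate}

\begin{lemma}\label{le:est}
For each $q\in[1,\infty)$ there is $C>0$ such that $\|u\|_{L^q(A)}\le C\|u\|$ for all $u\in\K$.
\end{lemma}

\begin{proof}
In the variables $(r,\theta)$, the volume element is a constant multiple of $r^{N-1}\cos^{N-2}\theta\,dr\,d\theta$, and $|\nabla u|^2=\mathfrak u_r^2+r^{-2}\mathfrak u_\theta^2$. On $Q:=(R_0,R_1)\times(0,\pi/4)$ these weights are bounded away from zero, so $\|\mathfrak u\|_{H^1(Q)}\le C_1\|u\|$. Since $\mathfrak u$ is even in $\theta$ and $0\le\mathfrak u(r,\theta)\le\mathfrak u(r,\theta/2)$, we obtain from (S)
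\[
\int_Au^q\,dx\le C_2\int_0^{\pi/2}\!\!\int_{R_0}^{R_1}\mathfrak u(r,\theta/2)^q\,dr\,d\theta
=2C_2\|\mathfrak u\|_{L^q(Q)}^q\le C_3\|u\|^q.\qedhere
\]
\end{proof}

\subsection{The operator $T$}

For $u\in\K$, let $T(u)$ be the solution of \eqref{Ph} with $h=au^{p-1}$. Then $T(u)\in\K$ by Lemma \ref{le:inv}, and integration by parts gives
\begin{equation}\label{eq:T}
\langle T(u),\varphi\rangle=\int_Aau^{p-1}\varphi\,dx\qquad\text{for all }\varphi\in\K.
\end{equation}

\begin{corollary}\label{co:comp}
If $\{u_n\}_n\subset\K$ is bounded in $H^1(A)$, then a subsequence of $\{T(u_n)\}_n$ converges in $C^1(\overline A)$ to an element of $\K$.
\end{corollary}

\begin{proof}
By Lemma \ref{le:est} with $q=2N(p-1)$, the sequence $\{au_n^{p-1}\}_n$ is bounded in $L^{2N}(A)$. By (E), $\{T(u_n)\}_n$ is bounded in $W^{2,2N}(A)$. The claim follows from (S), since $\K$ is closed in $C^1(\overline A)$.
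\end{proof}

\subsection{An equivalent minimization problem}

Set
\[
J(u):=\frac{\|u\|}{|u|_p},\qquad S:=\inf_{\K\setminus\{0\}}J.
\]
We have $S<\infty$ because $\K$ contains nonzero radial functions, and $S>0$ by Lemma \ref{le:est}. For $u\in\K\setminus\{0\}$, the quotient $J$ is constant on the ray $\{tu:t>0\}$, and this ray meets $\NK$ at $t^{p-2}=\|u\|^2/|u|_p^p$. On $\NK$ we have $I=(\frac12-\frac1p)J^{2p/(p-2)}$. Therefore
\begin{equation}\label{eq:cI}
c_I=\Bigl(\frac12-\frac1p\Bigr)S^{\frac{2p}{p-2}}>0,
\end{equation}
and $u\in\NK$ satisfies $I(u)=c_I$ if and only if $J(u)=S$.

\section{Proof of the main theorem}\label{sec3}

\begin{lemma}\label{le:step}
Let $u\in\K$ with $|u|_p=1$, and let $v:=T(u)$. Then $v\not\equiv0$ and
\begin{equation}\label{eq:step}
S\le J(v)\le\frac1{\|v\|}\le\|u\|.
\end{equation}
If $\|u\|=S$, then $v$ is a multiple of $u$.
\end{lemma}

\begin{proof}
Take $\varphi=u$ and $\varphi=v$ in \eqref{eq:T}. The Cauchy--Schwarz inequality, and H\"older's inequality for the measure $a\,dx$, give
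\[
1=\langle v,u\rangle\le\|v\|\,\|u\|,\qquad
\|v\|^2=\int_Aau^{p-1}v\,dx\le|v|_p.
\]
So $v\in\K\setminus\{0\}$ and \eqref{eq:step} holds. If $\|u\|=S$, then \eqref{eq:step} forces equality in the Cauchy--Schwarz inequality, and $v$ is a multiple of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:cI}, $c_I>0$. Choose $u_n\in\K$ with $|u_n|_p=1$ and $\|u_n\|\to S$. By Corollary \ref{co:comp}, along a subsequence, $T(u_n)\to v\in\K$ in $C^1(\overline A)$. Passing to the limit in \eqref{eq:step}, we get first $\|v\|\ge1/S$, so that $v\not\equiv0$, and then $J(v)=S$. The multiple of $v$ lying in $\NK$ therefore attains $c_I$.

Now let $u\in\NK$ be any function with $I(u)=c_I$, that is, $J(u)=S$. Since $T$ is positively homogeneous of degree $p-1$, Lemma \ref{le:step} applied to $u/|u|_p$ shows that $T(u)=\lambda u$ for some $\lambda\in\R$. By \eqref{eq:T},
\[
\lambda\|u\|^2=\langle T(u),u\rangle=|u|_p^p=\|u\|^2,
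\]
so $\lambda=1$. Thus $u=T(u)$ belongs to $C^2(\overline A)$ and solves $-\Delta u+u=au^{p-1}$. Finally, $u>0$ in $A$ by (M) applied to $-u$.
\end{proof}

\section{The case of a constant weight}\label{sec4}

The argument below is that of \cite{BCNW,CM1}, based on a spherical harmonic of degree two and on Hardy's inequality. We only rewrite it in terms of $J$.

\begin{proof}[Proof of Theorem \ref{thm:const}]
Suppose that $u$ is a radial $\K$-ground state solution, and let $Y(x):=1-Nx_N^2/|x|^2$. On $\mathbb S^{N-1}$, the function $Y$ is the restriction of a homogeneous harmonic polynomial of degree two. Hence it has mean zero and $-\Delta_{\mathbb S^{N-1}}Y=2NY$. Let $\mu>0$ be the mean of $Y^2$ on $\mathbb S^{N-1}$, and let $H:=\int_Au^2|x|^{-2}\,dx$.

By \eqref{eq:order}, $u_t:=(1+tY)u\in\K\setminus\{0\}$ for $0\le t<1/(N-1)$. Since $\nabla u\cdot\nabla Y=0$, integration in polar coordinates gives, as $t\to0^+$,
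\begin{align*}
\|u_t\|^2&=(1+\mu t^2)\|u\|^2+2N\mu t^2H,\\
|u_t|_p^2&=\bigl(1+(p-1)\mu t^2+o(t^2)\bigr)|u|_p^2.
\end{align*}
Thus $J(u_t)\ge J(u)$ implies $(p-2)\|u\|^2\le2NH$. On the other hand, Hardy's inequality $\int_A|\nabla u|^2\,dx\ge(\frac{N-2}{2})^2H$ and the bound $|x|>R_0$ in $A$ give
\[
\|u\|^2>\Bigl(\Bigl(\frac{N-2}{2}\Bigr)^2+R_0^2\Bigr)H.
\]
Together, these two inequalities contradict \eqref{eq:p}.
\end{proof}

\end{document}
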